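\documentclass[prb,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ov}{\overline}
\newcommand{\ii}{{\rm i}}
\begin{document}

\title{Spin-$S$ bilayer Heisenberg models:
The rotor limit and a rigorous mean-field bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two results are proved for the spin-$S$ square-lattice bilayer
antiferromagnet, in terms of the coupling $r=S(S+1)J_1/J_2$.
First, as $S$ and the lattice size tend to infinity, the smallest triplet
gap on the interval $[0,r]$ converges to that of the $O(3)$ quantum rotor
model, uniformly through the rotor critical point $r_*$.
The gap therefore collapses at $J_1/J_2\sim r_*/S(S+1)$.
The value of $r$ at which it vanishes exactly is confined, for large $S$,
between $r_*$ and the coupling at which the rotors order.
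Second, for every $S$ and every $r<3/16$, the triplet gap is at least
$J_2\min\{1/2,(1-16r/3)^{1/2}\}$, so dimer mean-field theory never
overestimates the extent of the dimer phase.
With an infrared bound these results give $3/16\le r_*\le0.310$.
The series estimate of $r_*$ is $0.2691(7)$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The spin-$S$ bilayer antiferromagnet,
\begin{equation}
H=J_1\sum_{j=1,2}\sum_{\langle x,y\rangle}{\bf S}_{j,x}\cdot{\bf S}_{j,y}
+J_2\sum_x{\bf S}_{1,x}\cdot{\bf S}_{2,x}\ ,
\label{eq:H}
\end{equation}
has a gapped dimer phase when $\lambda=J_1/J_2$ is small. This phase gives
way to N\'eel order at a coupling $\lambda_c(S)$. Throughout we set
$J_2=1$, $R=S(S+1)$ and $r=\lambda R$. Each layer is an $\ell\times\ell$
square torus, with $\ell\ge4$ even.

Schwinger boson theory led Ng, Zhang and Ma~\cite{Ng} to predict a
first-order transition at $\lambda\sim1/S$ for large $S$. Gelfand, Zheng,
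Hamer and Oitmaa~\cite{GZHO} argued instead for a continuous transition at
$\lambda\sim1/R$. They computed the dimer mean-field value $3/(16R)$ and
took it, by analogy with Weiss theory, to be a lower bound. From series
expansions for $S\le4$ they inferred that $R\lambda_c\to0.2691(7)$.
Quantum Monte Carlo results for $S\le3/2$ support their
picture~\cite{Wang,Ganesh}. Rigorous results cover a much smaller range.
General perturbation theorems give a gap when $r$ is below a small
constant~\cite{Yarotsky}, and Grover~\cite{Grover} has recently certified a
spectral gap for $S=1/2$ and $\lambda\le1/10$.

The natural candidate for the large-$S$ limit is the rotor model
\begin{equation}
H_\infty=\frac12\sum_x{\bf L}_x^2-2r\sum_{\langle x,y\rangle}
{\bf n}_x\cdot{\bf n}_y\ ,\qquad |{\bf n}_x|=1 .
\label{eq:rotor}
\end{equation}
The formal correspondence between dimers and rotors is textbook
material~\cite{Sachdev}, and it is easy to justify for the energy per site.
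That does not settle the location of the transition, because a level can
fall to zero energy without affecting the energy per site. The main task of
this paper is to exclude such levels, uniformly in $S$ and $\ell$.

Let $E(M)$ be the lowest energy of (\ref{eq:H}) with $S^z_{\rm tot}=M$. The
triplet gap is $\Delta=E(1)-E(0)$. Since we want the first point at which
it closes, we define
\begin{equation}
D_{S,\ell}(r)=\min_{0\le r'\le r}\Delta(r'),\qquad
D_S=\lim_{\ell\to\infty}D_{S,\ell},\qquad
R\lambda_c=\sup\{r:D_S(r)>0\}.
\end{equation}
For the rotors we measure the gap by the lower critical field. Thus
$D_\infty(r)$ is the largest $\mu\le1$ such that, for all $r'\le r$, the
term $-\mu\sum_xL_x^z$ leaves the ground-state energy per site of the
infinite lattice unchanged. (We shall see that this prescription also
reproduces $D_S$.) The rotor critical point is
$r_*=\sup\{r:D_\infty(r)>0\}$. Finally, $r_N$ is the infimum of the
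couplings at which all translation-invariant rotor ground states have
long-range order. The precise definition is in Sec.~\ref{sec:further}.

\begin{theorem}\label{th:rotor}
The limits $D_S$ exist, and $D_{S,\ell}(r)\to D_\infty(r)$ when $S$ and
$\ell$ tend to infinity in any manner. On bounded intervals the functions
$D_S$ are equicontinuous and converge uniformly to $D_\infty$. Moreover
\begin{equation}
r_*\le\liminf_{S\to\infty}R\lambda_c\le\limsup_{S\to\infty}R\lambda_c\le r_N .
\label{eq:squeeze}
\end{equation}
\end{theorem}

\begin{theorem}\label{th:mf}
For every $S\ge1/2$, every $\ell$ and every $0\le r<3/16$,
\begin{equation}
\Delta\ge\min\Big\{\frac12,\ \sqrt{1-\frac{16}{3}r}\Big\}.
\label{eq:rpa}
\end{equation}
Hence $\lambda_c\ge3/(16R)$ for all $S$, and $r_*\ge3/16$.
\end{theorem}

If the rotor model has a single transition, so that $r_*=r_N$, then
(\ref{eq:squeeze}) says that $R\lambda_c\to r_*$. We do not prove that
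$r_*=r_N$, but one form of this limit needs no assumption. Since
$D_S(r_*)\to0$, we can choose levels $\delta_S\to0$ with
$\delta_S\ge D_S(r_*)$. For any such choice, Theorem~\ref{th:rotor} shows
that the first $r$ with $D_S(r)\le\delta_S$ converges to $r_*$.

The next section starts with a four-point inequality and proves
Theorem~\ref{th:mf}. It then shows that the energy per site in a magnetic
field does control the gap, and deduces Theorem~\ref{th:rotor}. Two lemmas
are proved in the Appendix.

\section{Gap estimates and the large-$S$ limit}

\subsection{Positivity and a Four-Point Inequality}

Introduce staggered spins $\bm\sigma_{j,x}=(-1)^{j+1+x_1+x_2}{\bf S}_{j,x}$
and the dimer operators
\begin{equation}
{\bf N}_x=\bm\sigma_{1,x}+\bm\sigma_{2,x},\qquad
{\bf L}_x={\bf S}_{1,x}+{\bf S}_{2,x}=\pm(\bm\sigma_{1,x}-\bm\sigma_{2,x}).
\end{equation}
After a constant is dropped,
\begin{equation}
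H=\frac12\sum_x{\bf L}_x^2+\frac\lambda2\sum_{\langle x,y\rangle}
({\bf L}_x\cdot{\bf L}_y-{\bf N}_x\cdot{\bf N}_y).
\label{eq:HLN}
\end{equation}
The coupling between two neighboring dimers has norm at most $2r$,
whatever the value of $S$.

We use the $S^z$ basis with Marshall signs, in which $\sigma^\pm$ and
$e^{-tH}$ have nonnegative entries. For $\lambda>0$ the lowest state
$|M\rangle$ of each sector is unique, has positive amplitudes and has total
spin $|M|$, and $\Delta>0$~\cite{LiebMattis}. At $\lambda=0$ the ground
state is still unique, and $\Delta=1$. Brackets $\langle\cdots\rangle$
denote ground-state expectations ordered in imaginary time. Operators at
equal times may be taken in any fixed order.

\begin{lemma}\label{lem:LY}
(a) $E(M)\ge E(0)+|M|\Delta$ for all $M$.

(b) Let $A_1,\ldots,A_n$ be operators $\sigma^-$, and let $B_1,B_2$ be
nonnegative combinations of operators $\sigma^+$. Place each of them at
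some imaginary time. Then the matrix
\begin{equation}
Q_{ik}=\langle A_iB_1\rangle\langle A_kB_2\rangle
+\langle A_iB_2\rangle\langle A_kB_1\rangle-\langle A_iA_kB_1B_2\rangle
\end{equation}
is positive semidefinite.
\end{lemma}

Both statements follow from the Lee-Yang property of Heisenberg
models~\cite{Asano}, which has lately been used to prove gaps in a
symmetry-breaking field~\cite{LYgap}. The argument for (a) is the one used
by Wei~\cite{Wei} and, as reported there, independently by Jiang. Part (b)
rests on the signature of quadratic stable polynomials~\cite{COSW}.

\subsection{Triplet Gap up to the Mean-Field Coupling}

We prove (\ref{eq:rpa}) by taking the equations of motion between
$|0\rangle$ and $|1\rangle$ and bounding every correction to mean-field
theory. Aizenman and Simon~\cite{AS} treated classical $O(N)$ models in a
similar spirit. Let $0<r<3/16$, so that $\lambda<1/4$.

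On one dimer $[L_a,L_b]=[N_a,N_b]=\ii\epsilon_{abc}L_c$ and
$[L_a,N_b]=\ii\epsilon_{abc}N_c$. Also
${\bf L}\cdot{\bf N}={\bf N}\cdot{\bf L}=0$ and ${\bf L}^2+{\bf N}^2=4R$.
Write $\{AB\}=(AB+BA)/2$ and define
\begin{equation}
P_a=\tfrac12[{\bf L}^2,N_a]=-\ii\epsilon_{abc}\{L_bN_c\},\qquad
V_a=L_bN_aL_b .
\end{equation}
The operator $\bf N$ changes the dimer spin $l$ by exactly one, and
$(l+1)^2$ is the mean of $l(l+1)$ and $(l+1)(l+2)$. Together with
$[L_b,[L_b,N_a]]=2N_a$ this gives the first of the identities
\begin{equation}
\tfrac12[{\bf L}^2,P_a]=\{{\bf L}^2N_a\}=N_a+V_a,\qquad
[N_b,P_a]=\delta_{ab}({\bf N}^2-{\bf L}^2)-\{N_aN_b\}+\{L_aL_b\}.
\label{eq:comm}
\end{equation}
The second follows directly from the commutation relations. Let a prime
mark a neighboring dimer, and let $\sum'$ run over the four neighbors. Then
\begin{align}
[H,{\bf N}]&={\bf P}+\frac{\ii\lambda}{2}{\sum}'
({\bf N}'\times{\bf L}-{\bf L}'\times{\bf N}),\label{eq:eom1}\\
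[H,{\bf P}]&={\bf N}+{\bf V}-\frac\lambda2{\sum}'{\bf X},\qquad
X_a=[N_b,P_a]N'_b+\ii({\bf L}'\times{\bf P})_a .\label{eq:eom2}
\end{align}

Let $\ov O$ be the average of $\langle1|O|0\rangle$ over ordered pairs of
neighbors. It is unchanged when primed and unprimed operators are
exchanged, and $\ov{[H,O]}=\Delta\ov O$. If $O$ has nonnegative entries
then $\ov O\ge0$, and in particular $\phi\equiv\ov{N^+}>0$.

Since $|0\rangle$ is a singlet and $|1\rangle$ belongs to a triplet,
rotation invariance fixes the form of these averages. For vector operators,
$\ov{A_aB_b}$ is proportional to $\epsilon_{abd}e_d$, where
${\bf e}=(1,-\ii,0)/2$, and
\begin{equation}
\ov{A_aB_bC_c}=(c_1\delta_{ab}\delta_{cd}+c_2\delta_{ac}\delta_{bd}
+c_3\delta_{bc}\delta_{ad})\,e_d .
\end{equation}
We name the coefficients $(c_1,c_2,c_3)$ of four products as follows:
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
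$\{L_aL_b\}N'_c$ & $\{N_aN_b\}N'_c$ & $L'_a\{L_bN_c\}$ & $L_aN_bL_c$\\
$(\alpha,q_L,q_L)$ & $(\alpha_N,q_N,q_N)$ & $(u_1,u_2,u_3)$ &
$(-\beta/4,\beta,-\beta/4)$
\end{tabular}
\end{center}
The last entry uses ${\bf L}\cdot{\bf N}={\bf N}\cdot{\bf L}=0$, and it
gives $\ov{V^+}=5\beta/2$. Choosing components, we have
\begin{gather}
\alpha=\ov{(L^z)^2N'^+},\qquad \beta=\ov{L^zN^+L^z},\qquad
4q_N=\ov{(N^+)^2N'^-},\qquad 4q_L=\ov{(L^+)^2N'^-},\nonumber\\
u_1=\ov{L'^z\{L^zN^+\}},\qquad 2(u_1+u_2)=\ov{L'^-L^+N^+}.
\end{gather}
Contracting indices in $\bf X$ gives
$\ov{X^+}=2(\alpha_N-\alpha)-2(q_N-q_L)+2(u_2-u_1)$. The Casimir relation
gives $3(\alpha_N+\alpha)+2(q_N+q_L)=4R\phi$. Eliminating $\alpha_N$,
\begin{equation}
\ov{X^+}=\tfrac83R\phi-4\alpha-\tfrac{10}3q_N+\tfrac23q_L+2(u_1+u_2)-4u_1 .
\label{eq:X}
\end{equation}
The first term is the mean-field force. Four observations control the
others.

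(i) The amplitudes $\alpha$, $\beta$ and $q_N$ are nonnegative. For
$\beta$, note that $L^zN^+L^z$ multiplies each entry of $N^+$ by
$m(m+1)\ge0$, where the integer $m$ is the initial value of $L^z$.

(ii) $q_L\le0$. In Lemma~\ref{lem:LY}(b) take $A_j=\sigma^-_{j,x}$ and
$B_1=N_y^+$ at time zero, and $B_2=\sum_zN_z^+$ at time $-t$. Testing $Q$
on the vector $(1,-1)$ gives
\[
\langle(L_x^-)^2N_y^+B_2\rangle\le
2\langle L_x^-N_y^+\rangle\langle L_x^-B_2\rangle .
\]
The right side vanishes, because exchanging the layers preserves $\bf L$
and reverses $\bf N$. After multiplication by $e^{\Delta t}$, the left side
tends as $t\to\infty$ to a positive multiple of
$\langle1|(L_x^+)^2N_y^-|0\rangle$.

(iii) $u_1+u_2\le q_N+q_L$. Indeed
$L^+N^+=\pm[(\sigma_1^+)^2-(\sigma_2^+)^2]$, so the entries of
$L'^-L^+N^+$ are bounded in modulus by those of
\[
N'^-[(\sigma_1^+)^2+(\sigma_2^+)^2]=\tfrac12N'^-[(N^+)^2+(L^+)^2].
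\]

(iv) $2|u_1|\le\alpha+\beta$. For integers $m$ and $m'$ we have
$(|m'|-|m+\frac12|)^2\ge\frac14$, which is the same as
$2|m'(m+\frac12)|\le m'^2+m(m+1)$. Apply this to each entry of $N^+$, with
$m'$ the value of $L'^z$.

Inserting these facts in (\ref{eq:X}) gives
\[
\ov{X^+}\le\tfrac83R\phi-2\alpha+2\beta-\tfrac43q_N+\tfrac83q_L
\le\tfrac83R\phi-2\alpha+2\beta .
\]
The average of (\ref{eq:eom2}) then yields
\begin{equation}
\Delta\ov{P^+}\ge(1-\tfrac{16}3r)\phi+4\lambda\alpha+(\tfrac52-4\lambda)\beta
\ge(1-\tfrac{16}3r)\phi+4\lambda\alpha .
\end{equation}
The average of (\ref{eq:eom1}) is
$\Delta\phi=\ov{P^+}+8\lambda\ov{L^zN'^+}$. Since $|m|\le m^2$ for
integers, it implies $\ov{P^+}\le\Delta\phi+8\lambda\alpha$. Therefore
\begin{equation}
\Delta^2\phi\ge(1-\tfrac{16}3r)\phi+4\lambda(1-2\Delta)\alpha .
\end{equation}
Either $\Delta>1/2$, or the last term is nonnegative and
$\Delta^2\ge1-16r/3$. This proves (\ref{eq:rpa}). The remaining statements
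of Theorem~\ref{th:mf} follow from Theorem~\ref{th:rotor}.

\subsection{Triplet Gap and the Lower Critical Field}

The energy gained per dimer in a uniform field $\mu\ge0$ is
\begin{equation}
\Gamma_{S,\ell}(r,\mu)=\ell^{-2}\max_M\,[E(0)-E(M)+\mu M].
\end{equation}
By Lemma~\ref{lem:LY}(a), it vanishes exactly when $\mu\le\Delta$. The
central step of the paper is that approximate vanishing is almost as good.

\begin{proposition}\label{prop}
Given $r_0$ and $0<\mu'<\mu\le1$, there are $\eta>0$ and $\ell_0$,
independent of $S$, with the following property. If $\ell\ge\ell_0$,
$r_1\le r_0$ and $\Gamma_{S,\ell}(r,\mu)\le\eta$ for all $r\le r_1$, then
$\Delta(r)>\mu'$ for all $r\le r_1$.
\end{proposition}

A small value of $\Gamma$ shows only that the levels below $\mu$ carry
little spectral weight. We will show that such levels cannot appear as $r$
grows from zero. In this subsection $\varepsilon=(\mu-\mu')/4$, and
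constants may depend on $r_0$, $\mu$ and $\mu'$ but not on $S$ or $\ell$.

Let $p$ and $q$ each label a spin and an imaginary time, with separation
$(x,t)$. Define
\begin{equation}
G_{pq}=\frac3{2R}\langle\sigma_p^-\sigma_q^+\rangle=G_{qp}\ge0,
\qquad g_{pq}=\sqrt{G_{pq}} .
\end{equation}
For two times on the same spin, $G=\int e^{-\omega|t|}d\nu(\omega)$. Here
$\nu$ is a probability measure on $[\Delta,\infty)$, the same for every
spin. It has an atom at $\Delta$ because $\langle1|\sigma^+|0\rangle>0$. By
the Schwarz inequality, $G_{pq}\le\int e^{-\omega|t|}d\nu\le1$ for all $p$
and $q$.

\begin{lemma}\label{lem:local}
Suppose that $r\le r_0$ and $\Delta\ge\mu'$.

(a) For every $n$, $G_{pq}\le C_n(1+|x|)^{-n}$ at all times $t$.

(b) For every $\delta>0$ there are $\eta>0$ and $\ell_0$, independent of
$S$ and $r$, such that $\ell\ge\ell_0$ and $\Gamma_{S,\ell}(r,\mu)\le\eta$
imply $\nu([0,\mu'+2\varepsilon])\le\delta$.
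\end{lemma}

We next need a differential inequality for $G$. It plays the role that the
Lebowitz inequality has in the work of Glimm and Jaffe~\cite{GJ}. For four
points put
$F(12;34)=(3/2R)^2\langle\sigma_1^-\sigma_2^-\sigma_3^+\sigma_4^+\rangle\ge0$.
Apply Lemma~\ref{lem:LY}(b), in the same normalization, with
$A_i=\sigma_i^-$, $B_1=\sigma_3^+$ and $B_2=\sigma_4^+$. Then
$Q_{ii}\le2G_{i3}G_{i4}$ and $Q_{12}^2\le Q_{11}Q_{22}$, so
\begin{equation}
F(12;34)\le(g_{13}g_{24}+g_{14}g_{23})^2 .
\label{eq:four}
\end{equation}

Differentiating in $\lambda$ inserts $\bm\sigma_3\cdot\bm\sigma_4$, where
$3$ and $4$ are the ends of an in-plane bond at a time $s$. By rotation
invariance
\[
\langle\sigma_1^a\sigma_2^b\sigma_3^c\sigma_4^d\rangle
=c_1\delta_{ab}\delta_{cd}+c_2\delta_{ac}\delta_{bd}+c_3\delta_{ad}\delta_{bc}.
\]
Thus $\langle\sigma_1^-\sigma_2^+\,\bm\sigma_3\cdot\bm\sigma_4\rangle
=2(3c_1+c_2+c_3)$. The functions $F(13;24)$, $F(14;23)$ and $F(12;34)$ are
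$(3/2R)^2$ times $4(c_1+c_3)$, $4(c_1+c_2)$ and $4(c_2+c_3)$, respectively.
Hence, using (\ref{eq:four}) and $g_{34}\le1$,
\begin{align}
\frac{\partial G_{12}}{\partial r}
&=\sum_{\rm bonds}\int ds\,
\Big[\tfrac12F(13;24)+\tfrac12F(14;23)-\tfrac16F(12;34)-G_{12}G_{34}\Big]
\nonumber\\
&\le\sum_{\rm bonds}\int ds\,
\Big[g_{12}(g_{13}g_{24}+g_{14}g_{23})+\tfrac12(G_{13}G_{24}+G_{14}G_{23})\Big].
\label{eq:diff}
\end{align}
The spin $S$ has dropped out of this inequality.

{\it Proof of Proposition~\ref{prop}.} With distances measured on the
torus, define
\begin{equation}
\Phi(x,t)=\frac{e^{-\mu'|t|/2}}{(1+|t|)^2(1+|x_1|)^2(1+|x_2|)^2},\qquad
\Phi_\varepsilon=e^{-\varepsilon|t|/2}\,\Phi .
\end{equation}
Each function $\Psi$ among $\Phi$, $\Phi_\varepsilon$, $\Phi^2$ and
$\Phi_\varepsilon^2$ satisfies $\Psi*\Psi\le C\Psi$, where $*$ is
convolution in space and time. To see this, split each one-dimensional sum
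or integral according to which of the two arguments is larger. A shift by
one lattice step changes $\Psi$ by a bounded factor.

Let $T$ be a large time, to be fixed below, and take $\eta$ and $\ell_0$
from Lemma~\ref{lem:local}(b) with $\delta=e^{-T}$. Suppose the conclusion
fails, and let $r_2\in(0,r_1]$ be the first coupling with
$\Delta(r_2)=\mu'$. Lemma~\ref{lem:local} applies for all $r\le r_2$.

For $|t|\le T$, part (b) gives $G\le2e^{-(\mu'+2\varepsilon)|t|}$. Take the
geometric mean of this bound and that of part (a), with weights
$1-\varepsilon/2$ and $\varepsilon/2$ and with $n\ge16/\varepsilon$. The
result is $G\le Ce^{-(\mu'+3\varepsilon/2)|t|}(1+|x|)^{-8}$, and so
\begin{equation}
g\le C_0\Phi_\varepsilon\qquad(|t|\le T),
\label{eq:near}
\end{equation}
with $C_0$ independent of $T$. At $r=0$ we have $G=e^{-|t|}\delta_{x,0}$,
so there (\ref{eq:near}) can be taken to hold for all $t$.

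Let $Y(r)$ be the supremum of $G_{pq}/\Phi^2$ over all pairs with $|t|>T$.
For $r<r_2$ it is finite and locally bounded, because the lattice is finite
and $\Delta>\mu'$. We have $g\le C_0\Phi_\varepsilon+\sqrt Y\,\Phi$
everywhere. For $|t|>T$ we also have $g\le\sqrt Y\,\Phi$ and
$\Phi_\varepsilon\le\theta\Phi$, where $\theta=e^{-\varepsilon T/2}$.
Inserting these bounds in (\ref{eq:diff}) gives, for $|t|>T$,
\[
\Phi^{-2}\,\partial_rG\le C\big[\sqrt Y(\theta+\sqrt Y+Y)+\theta^2+Y+Y^2\big]
\le C_1(\theta^2+Y+Y^2),
\]
with $C_1$ independent of $T$. Integrating and taking the supremum,
\begin{equation}
Y(r)\le C_0^2\theta^2+C_1\int_0^r(\theta^2+Y+Y^2)\,dr'\qquad(r<r_2).
\end{equation}
Now fix $T$ so that $(C_0^2+C_1r_0)\theta^2e^{2C_1r_0}<1$. By Gronwall's
inequality the right side never reaches $1$, so $Y\le1$ on $[0,r_2)$.

Since $G$ is continuous in $r$, it follows that at $r=r_2$
\[
\int e^{-\omega t}d\nu\le e^{-\mu't}(1+t)^{-4}\qquad(t>T).
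\]
This is impossible, because $\nu$ has an atom at $\Delta(r_2)=\mu'$.
\hfill$\square$

\subsection{Passage to the Rotor Model}
\label{sec:pass}

A dimer contains each spin $l=0,1,\ldots,2S$ once. We identify these
multiplets with the spherical harmonics, so that $\bf L$ becomes the rotor
angular momentum. With a suitable choice of phases, the standard reduced
matrix elements of ${\bf S}_1-{\bf S}_2$ give
\begin{equation}
\langle l+1,m'|{\bf N}|l,m\rangle=
\sqrt{4R-l(l+2)}\;\langle l+1,m'|{\bf n}|l,m\rangle .
\label{eq:me}
\end{equation}
Thus $\hat{\bf n}={\bf N}/(2\sqrt R)$ is obtained from $\bf n$ by
multiplying the step $l\leftrightarrow l+1$ by
$\kappa_l=[1-l(l+2)/4R]^{1/2}$, which vanishes at $l=2S$.

Extend (\ref{eq:HLN}) to an operator $\hat H$ on the full rotor space. To
do so, keep $\frac12{\bf L}^2$ for all $l$, and let the factors $\bf L$ and
$\bf N$ in the bond terms vanish on states with $l>2S$. A site with $l>2S$
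is then decoupled, and its energy in a field $\mu\le1$ is nonnegative.
Replacing it by a singlet cannot raise the expected energy. Hence $\hat H$
and the bilayer have the same ground-state energy in such a field.

Put $\kappa_l=0$ for $l>2S$. Then $0\le1-\kappa_l\le l(l+2)/4R$ for all
$l$. Each component of ${\bf n}-\hat{\bf n}$ connects only adjacent values
of $l$, so it is bounded as a quadratic form by $C(1+{\bf L}^2)/R$. This
remains true after multiplication by a bounded operator on another site.
The term $\frac\lambda2{\bf L}_x\cdot{\bf L}_y$ is bounded by
$r({\bf L}_x^2+{\bf L}_y^2)/4R$. For $r\le r_0$ we obtain
\begin{equation}
\pm(\hat H-H_\infty)\le\frac CR\sum_x(1+{\bf L}_x^2).
\label{eq:form}
\end{equation}

In both models the ground-state energy is nonpositive, and the bond terms
are bounded by $4r$ per site. The ground states in a field $\mu\le1$
therefore have $\sum_x\langle{\bf L}_x^2\rangle\le C\ell^2$. Using each as
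a trial state for the other model shows that the energies per site differ
by at most $C/R$. Because the bond terms are bounded, the energies per site
also converge as $\ell\to\infty$, with error at most $C/\ell$. Call the
limiting energy gains $\Gamma_S$ and $\Gamma_\infty$. Then, uniformly for
$r\le r_0$ and $0\le\mu\le1$,
\begin{equation}
|\Gamma_{S,\ell}-\Gamma_S|\le C/\ell,\qquad
|\Gamma_{S,\ell}-\Gamma_\infty|\le C(1/R+1/\ell).
\label{eq:Gconv}
\end{equation}

Consider a sequence of systems with $\ell\to\infty$, and with $S$ either
fixed or tending to infinity. Let $\Gamma$ be the limit of the energy
gains. Let $D(r)$ be the largest $\mu\le1$ with $\Gamma(r',\mu)=0$ for all
$r'\le r$.

If $D_{S,\ell}(r)\ge\mu$ infinitely often, Lemma~\ref{lem:LY}(a) gives
$\Gamma(r',\mu)=0$ for all $r'\le r$. Hence
$\limsup D_{S,\ell}(r)\le D(r)$. Conversely, let $0<\mu'<D(r)$. By
(\ref{eq:Gconv}), the hypothesis of Proposition~\ref{prop} eventually holds
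with $\mu=D(r)$, and so $D_{S,\ell}(r)>\mu'$. Thus $D_{S,\ell}(r)\to D(r)$.
This proves both the existence of $D_S$ and the convergence to $D_\infty$.

For equicontinuity, note that $\Gamma_{S,\ell}$ is Lipschitz in $r$ with
constant $8$. If $D_S(r)\ge\mu$, then for large $\ell$ we have
$\Gamma_{S,\ell}(r',\mu)\le\eta$ for all $r'\le r+\eta/16$.
Proposition~\ref{prop} gives $D_S(r+\eta/16)\ge\mu'$, with $\eta$
independent of $S$. Applying this to a finite grid of pairs $\mu'<\mu$
shows that the nonincreasing functions $D_S$ are equicontinuous on bounded
intervals. Their convergence is therefore uniform there.

If $r<r_*$, then $D_S(r)>0$ for all large $S$. This is the first inequality
in (\ref{eq:squeeze}). The last one is proved next.

\subsection{Further Results for Large $S$}
\label{sec:further}

The upper bounds are a routine application of the method of Kennedy, Lieb
and Shastry~\cite{KLS}, with reflection planes that bisect in-plane bonds.
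Write each in-plane term $-\sigma^z_{j,x}\sigma^z_{j,y}$ as
$\frac12(\sigma^z_{j,x}-\sigma^z_{j,y})^2$ plus on-site terms. Gaussian
domination states that the ground-state energy does not decrease when
$h_y-h_x$ is added inside each square, for any real function $h$.

Let $N_k=\ell^{-1}\sum_xe^{\ii kx}N_x^z$ and
$\Omega_k=4-2\cos k_1-2\cos k_2$. Let $|\psi\rangle$ run over the excited
states, with excitation energies $\omega_\psi$. Gaussian domination at
second order in $h$, and the double commutator, give respectively
\begin{equation}
\sum_\psi\frac{|\langle\psi|N_k|0\rangle|^2}{\omega_\psi}
\le\frac1{\lambda\Omega_k},\qquad
\sum_\psi\omega_\psi|\langle\psi|N_k|0\rangle|^2
=\tfrac43e_2+\tfrac23\lambda e_1(8-\Omega_k)\le\frac{4e_2+16r}3 .
\label{eq:moments}
\end{equation}
Here $e_1,e_2\in[0,R]$ are the values of $-\langle{\bf S}\cdot{\bf S}\rangle$
on in-plane and interlayer bonds. For $k\ne0$ the Schwarz inequality gives
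\begin{equation}
\langle N_{-k}N_k\rangle\le
\Big(\frac{4e_2+16r}{3\lambda\Omega_k}\Big)^{1/2}.
\label{eq:IR}
\end{equation}

Suppose $0<\lambda<\lambda_c$. Then $\Delta$ stays bounded away from zero
as $\ell\to\infty$. By the second relation in (\ref{eq:moments}), the $k=0$
term is bounded and drops out of averages over $k$. The average of
$\langle N_{-k}N_k\rangle$ equals $\langle(N_x^z)^2\rangle=\frac23(R+e_2)$.
Along a subsequence on which $e_2$ converges, we find
\[
\tfrac49(R+e_2)^2\le I^2\Big(\frac{4e_2}{3\lambda}+\frac{16R}3\Big),\qquad
I=\int\frac{d^2k}{(2\pi)^2}\,\Omega_k^{-1/2}=0.64288\ldots
\]
Since $(R+e_2)^2$ is at least $4Re_2$ and at least $R^2$, this gives
$1/\lambda\ge4R/(3I^2)-16$. With Theorem~\ref{th:mf},
\begin{equation}
3.22\,R-16\le\frac1{\lambda_c}\le\frac{16}3R,\qquad
\frac3{16}\le r_*\le\limsup_{S\to\infty}R\lambda_c\le\frac34I^2\approx0.310 .
\label{eq:window}
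\end{equation}

We call the rotors ordered at $r$ if there is an $m_0>0$ with the following
property. For each $b$, every translation-invariant state on a large enough
torus, with energy per site close enough to the minimum, satisfies
\[
\Big\langle\Big|b^{-2}\sum_{x\in B}{\bf n}_x\Big|^2\Big\rangle\ge m_0^2
\]
for a $b\times b$ block $B$. The coupling $r_N$ is the infimum of such $r$.

Suppose that the rotors are ordered at $r$, but that $R\lambda_c>r$ for
arbitrarily large $S$. By Sec.~\ref{sec:pass}, the corresponding bilayer
ground states are translation-invariant rotor states with energy per site
within $C(1/R+1/\ell)$ of the minimum. In them, (\ref{eq:IR}) reads
$\langle N_{-k}N_k\rangle/R\le C\Omega_k^{-1/2}$. Splitting the $k$
integral at $|k|=1/b$ bounds the squared block average of $\hat{\bf n}$ by
$C/b$ as $\ell\to\infty$. Replacing $\hat{\bf n}$ by $\bf n$ costs at most
$C/R$. For large $b$ and $S$ this contradicts the assumed order. Hence
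$\limsup R\lambda_c\le r_N$, which completes the proof of
Theorem~\ref{th:rotor}.

Equation (\ref{eq:me}) also explains an empirical observation of
Ref.~\onlinecite{GZHO}: the coefficient of $\lambda^n$ in the gap series is
a polynomial in $R$ of degree at most $n$. A term of order $n$ contains at
most $2n$ steps $l\leftrightarrow l+1$. It depends on $S$ only through one
factor $[4R-l(l+2)]^{1/2}$ for each step, and these factors enforce the
cutoff $l\le2S$. The initial and final states have equally many dimers of
each spin, so every type of step occurs an even number of times. The term
is therefore a polynomial, and its coefficient of $R^n$ is the
corresponding term for (\ref{eq:rotor}). The limiting series analyzed in
Ref.~\onlinecite{GZHO} is thus the gap series of the rotor model, and
$0.2691(7)$ is a numerical estimate of $r_*$.

\section{Discussion}

The constant that Gelfand {\it et al.}\ extracted from their series now has
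a nonperturbative meaning. The triplet gap of the bilayer collapses at
$\lambda\sim r_*/S(S+1)$, where $r_*$ is the critical coupling of the rotor
model. Their use of dimer mean-field theory as a bound is justified for
every spin. For $S=1/2$ it gives a triplet gap for $\lambda<1/4$, to be
compared with the range $\lambda\le1/10$ in which Ref.~\onlinecite{Grover}
bounds the full spectral gap. The fit $1/\lambda_c\approx3.72\,(R-0.068)$
of Ref.~\onlinecite{GZHO} lies inside the window (\ref{eq:window}).

The Schwinger boson scenario is excluded on two counts. The dimer phase
cannot persist to $\lambda\sim1/S$. Also, since $D_S$ is continuous, the
phase cannot end with a jump from a finite gap.

Several questions remain open here. Convergence of the exact zero
$R\lambda_c$ to $r_*$ is established only if $r_*=r_N$. This equality is
expected, but it is a sharpness problem for the $O(3)$ model that our
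methods do not address. Theorem~\ref{th:rotor} concerns the running minimum
of the gap, since we have not shown that the gap is monotone in $r$. We
obtain no useful rate of convergence, and so no derivation of the offset
$0.068$. Finally, the arguments do not determine the critical exponents or
the behavior of the order parameter at $\lambda_c$.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

{\it Proof of Lemma~\ref{lem:LY}.} Call a polynomial stable if it is
identically zero or has no zeros with all variables in the open upper half
plane. Stability is preserved by differentiation, by setting a variable to
a real value, and by limits. We use the following criterion of Borcea and
Br\"and\'en (Theorem 1.1 of Ref.~\onlinecite{BB}). A linear map on
polynomials of degree at most $d_k$ in $z_k$ preserves stability if it
sends $\prod_k(z_k+w_k)^{d_k}$ to a polynomial that is stable in $(z,w)$.

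Write each spin as a sum of $2S$ spins $1/2$. All operators below preserve
the subspace in which every such group has spin $S$, and the starting
states lie in it. Encode a state by the polynomial $p(z)$ in which a
Marshall basis vector is the product of the $z_k$ over its up spins. Then
$\sigma_k^-=\partial/\partial z_k$ and $\sigma_k^+p=z_k\,p|_{z_k=0}$. Three
operations preserve stability, also in the presence of further variables.

The first is $e^{-tH}$. By the Trotter formula it is enough to treat
$1+2v\Pi$, where $v\ge0$ and $\Pi$ projects two spins on opposite
sublattices onto their singlet $z_1+z_2$. This map sends
$(z_1+w_1)(z_2+w_2)$ to
\begin{align}
f&=(z_1+w_1)(z_2+w_2)+v(z_1+z_2)(w_1+w_2)\nonumber\\
&=\tfrac14\big[(1+v)(z_1+z_2+w_1+w_2)^2-(z_1+w_1-z_2-w_2)^2
-v(z_1+z_2-w_1-w_2)^2\big].
\end{align}
The quadratic form $f$ has one positive eigenvalue and is positive on
positive vectors. A zero at $\xi+\ii\zeta$, with $\zeta$ positive, would
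make $\xi$ and $\zeta$ orthogonal for $f$, with $f(\xi)=f(\zeta)>0$. That
needs two positive eigenvalues, so $f$ is stable.

The second operation is $e^{aA_i}$, with $a$ a new variable. It shifts some
of the $z_k$ by $a$, which preserves stability.

The third is $c+B_i$, with $c$ a new variable. Write a nonzero stable
polynomial as $p=p_0+z_kp_1$, and put all variables in the upper half
plane. If $p_0\ne0$, then ${\rm Im}(p_1/p_0)\le0$, since otherwise $p$
would have a zero there. Hence $\sigma_k^+p/p=(1/z_k+p_1/p_0)^{-1}$ has
positive imaginary part. If $p_0=0$ this ratio vanishes. It follows that
$c+B_ip/p\ne0$.

A N\'eel state is a stable monomial with positive overlap with $|0\rangle$.
Apply to it a long imaginary-time evolution, then the insertions in their
time order, then another long evolution. Extract the coefficient of the
same monomial, normalize, and pass to the limit. The result is the stable
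polynomial
\begin{equation}
\Big\langle\prod_ie^{a_iA_i}\,(c_1+B_1)(c_2+B_2)\Big\rangle
=\Big(c_1+\sum_ia_i\langle A_iB_1\rangle\Big)
\Big(c_2+\sum_ia_i\langle A_iB_2\rangle\Big)-\tfrac12a^TQa ,
\end{equation}
where conservation of $S^z_{\rm tot}$ has removed all other terms. Suppose
that $a^TQa<0$ for some real $a$. Setting both factors equal to
$\ii(-a^TQa/2)^{1/2}$ gives a zero with $c_1$ and $c_2$ in the upper half
plane. This contradiction proves (b).

For (a), apply $e^{-tH}$ to $\prod_k(1+z_k)$ and set all variables equal.
The resulting polynomial has only real roots. Its coefficients $Z_M(t)$,
labeled by magnetization, therefore obey $Z_M^2\ge Z_{M-1}Z_{M+1}$. For
$\lambda>0$ the positivity of $|M\rangle$ gives
$-t^{-1}\ln Z_M(t)\to E(M)$, so $E$ is convex. It is also even, and (a)
follows. The case $\lambda=0$ follows by continuity. \hfill$\square$

\medskip
{\it Proof of Lemma~\ref{lem:local}.} Let $\tau_s$ be the real-time
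evolution generated by $H$, or by its restriction to a box. For operators
on single dimers at distance $d\ge1$, the Lieb-Robinson bound states that
\begin{equation}
\|[\tau_s(O),O']\|\le C\|O\|\,\|O'\|\,(e^{v|s|}-1)\,e^{-d}.
\label{eq:LR}
\end{equation}
The constants do not depend on the on-site terms or on the local
dimension~\cite{NRSS}. They therefore depend only on $r_0$.

Part (a) is the usual clustering argument~\cite{cluster}. Write
$G_{pq}=\int e^{-\omega|t|}d\nu_{pq}$, where $\nu_{pq}$ is a real measure
on $[\mu',\infty)$ of total variation at most one. By spin-flip symmetry,
\[
\frac3{2R}\langle0|[\tau_s(\sigma_p^-),\sigma_q^+]|0\rangle
=-2\ii\int\sin(\omega s)\,d\nu_{pq}(\omega).
\]
Let $\chi$ be a smooth function that vanishes below $\mu'/2$ and equals one
above $\mu'$. For $t\ne0$, each derivative of
$\chi(\omega)e^{-\omega|t|}$ has an $L^1$ norm bounded uniformly in $t$.
This function therefore equals $\int_0^\infty k_t(s)\sin(\omega s)\,ds$,
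where $|k_t(s)|\le C_ns^{-n}$ for all $n\ge1$. Use (\ref{eq:LR}) for
$s<d/2v$ and the trivial bound for larger $s$. This gives
$G_{pq}\le Ce^{-d/2}+C_nd^{1-n}$. The case $t=0$ follows by continuity.

For (b), choose a smooth function
$f(\omega)=\int\check f(s)e^{\ii\omega s}ds$ with values in $[0,1]$. Let it
equal one on $[\mu',\mu'+2\varepsilon]$ and have support in
$(0,\mu'+3\varepsilon)$. Define
\begin{equation}
O=\sqrt{\frac3{2R}}\int\check f(s)\,\tau_s(\sigma_p^+)\,ds,\qquad
W=O+O^\dagger,\qquad K=H-\mu S^z_{\rm tot}.
\end{equation}
The commutator $[K,O]$ is the same integral with $f$ replaced by
$(\omega-\mu)f$. Hence $\|W\|$ and $\|[K,W]\|$ are bounded by constants.
Since $O^\dagger|0\rangle=0$,
\begin{equation}
\tfrac12\langle0|[W,[K,W]]|0\rangle=\int(\omega-\mu)f^2\,d\nu
\le-\varepsilon\nu_0,\qquad \nu_0=\nu([0,\mu'+2\varepsilon]).
\end{equation}

Define $W_b$ in the same way, using the evolution $\tau^b_s$ restricted to
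a box of radius $b$ about $p$. Let $H_\partial$ be the sum of the bonds
that cross the boundary of this box. By (\ref{eq:LR}),
\[
R^{-1/2}\,\|[H_\partial,\tau^b_s(\sigma_p^+)]\|\le Cb\min(1,e^{v|s|-b}).
\]
Integrating this bound over time controls
$R^{-1/2}\|\tau_s(\sigma_p^+)-\tau_s^b(\sigma_p^+)\|$. The commutator
$[K,W_b]$ consists of $[H_\partial,W_b]$ and the box version of $[K,W]$.
Because $\check f$ and its derivative decay faster than any power,
\[
\|W-W_b\|+\|[K,W-W_b]\|\le\gamma_b ,
\]
where $\gamma_b\to0$ as $b\to\infty$, uniformly in $S$ and in
$\ell\ge2b+2$.

Apply $e^{-\ii\vartheta W_b}$ to $|0\rangle$. There is no term linear in
$\vartheta$, because $|0\rangle$ is an eigenstate of $K$. The expectation
of $K$ thus changes by at most
$\vartheta^2(-\varepsilon\nu_0+C\gamma_b)+C\vartheta^3$. If $\nu_0>\delta$,
we can choose $b$ and $\vartheta>0$, depending on $\delta$ but not on $S$,
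$r$ or $\ell$, so that this is below $-\varepsilon\delta\vartheta^2/2$.

The torus holds $\lfloor\ell/(2b+2)\rfloor^2$ boxes with no bond joining
two of them. When the unitary is applied in all of them, the energy changes
add. For $\ell\ge\ell_0=2b+2$ we obtain
\[
\Gamma_{S,\ell}(r,\mu)\ge\frac{\varepsilon\delta\vartheta^2}{32(b+1)^2}.
\]
Any smaller positive $\eta$ has the required property. \hfill$\square$

\end{document}
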